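\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}\quad}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ew}{\mathcal E^\omega_{\min}}
\newcommand{\mm}{\mathsf m}
\newcommand{\kk}{\mathsf k}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}
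\newcommand{\ra}{\rangle}

\begin{document}

\title{Test Functions of Arbitrary Growth in Non-Gaussian Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every growth condition we determine all measures on a co-nuclear space whose Appell test functions are the entire functions of that growth. The criterion is an explicit bound on the cumulants. Non-Gaussian measures occur up to the growth $\exp(\varepsilon|z|\log|z|)$ and no further. Poisson white noise attains this limit, with an injective embedding into $L^2$. We also determine all Sheffer homeomorphisms of these spaces.
\end{abstract}

\tableofcontents

\section{Background and Introduction}

In the biorthogonal approach to non-Gaussian analysis \cite{ADKS96}, a test function is a series in the Appell polynomials of a measure $\mu$ whose coefficients decrease at a prescribed rate. Kondratiev, Streit, Westerkamp and Yan \cite{KSWY98} proved that, for one particular rate and every measure with analytic Laplace transform, these series are exactly the entire functions of order one and minimal type:
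\begin{equation}\label{old}
(\cN)^1_\mu=\mathcal E^1_{\min}(\cN').
\end{equation}
For Gaussian measures many other rates are available, see \cite{KoS93,GHOR00}.

\medskip
The identity (\ref{old}) was carried over to generalized Appell systems in \cite{KSS97}. Building on one dimensional work of Grabiner \cite{Gr88}, Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit \cite{FKLOS19} gave sufficient conditions for its analogue in $\mathcal E^\alpha_{\min}$. They treat Sheffer systems with quasi-holomorphic generating series if $\alpha\le1$, and certain Appell systems if $\alpha>1$. Recently Zhao \cite{Zh26} studied Appell algebras over a single Hilbert space with weights $(n!)^\sigma$, $\sigma\ge1$, and characterized the continuity of products and of changes of Appell coordinates by Gevrey bounds on cumulants. For those weights this is essentially the equivalence of 1) and 2) in Theorem \ref{main} below.

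\bigskip
\noindent{\it Aim of this paper.} We look for the exact range of validity of (\ref{old}). The bound $\exp(\varepsilon|z|)$ is replaced by $\exp\omega(\varepsilon|z|)$, where $\omega$ is any nondecreasing function which grows faster than the logarithm. It need not be convex or regularly varying. Of the measure we require only that its moments exist, which is needed to define the Appell polynomials.

\bigskip
\noindent{\it Main results.} Put $a_n=\sup_t te^{-\omega(t)/n}$, so that $a_n=n/e$ in (\ref{old}).
\begin{itemize}
\item The identity $(\cN)^\omega_\mu=\Ew(\cN')$ holds if and only if the cumulants of $\mu$ satisfy
\[
|\la\kappa^\mu_k,\xi^{\otimes k}\ra|\le C^k\,|\xi|_p^k\;k!\,\inf_{n\ge k}n\,(a_n/n)^k .
\]
The same condition is equivalent to the characterization of distributions by their $S_\mu$-transforms (Theorem \ref{main}).
\item If the Appell test functions are mapped continuously into $L^1(\mu)$, the identity holds automatically (Theorem \ref{Lr}).
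\item It holds for some non-Gaussian measure if and only if $a_n\ge cn/\log(n+1)$ (Theorem \ref{gauss}). It holds for all measures which integrate $\Ew$ if and only if $a_n/n$ is almost increasing (Theorem \ref{univ}). In particular the analyticity assumed in \cite{KSWY98} is necessary for (\ref{old}).
\item For every $\omega$ we give a necessary and sufficient condition for a Sheffer operator to be a homeomorphism of $\Ew$ (Theorem \ref{sheffer}).
\item For L\'evy white noises, distinct test functions are distinct random variables whenever the identity holds (Theorem \ref{inj}). This gives the largest space of the scale for Poisson white noise (Corollary \ref{poisson}).
\end{itemize}

\noindent
The Laplace transform may diverge everywhere except at zero, so holomorphy is not at our disposal. We work instead with its Taylor polynomial of degree $n$ on a disc of radius proportional to $n/a_n$. The Gaussian threshold also rests on the quantitative Marcinkiewicz theorem of \cite{DGTT21}.

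\section{Preliminaries}

\subsection{Kernels on a nuclear triple}

Our notation is that of \cite{KSWY98}. Let $\cN=\bigcap_{p\in\N_0}\cH_p\ne\{0\}$ be a real nuclear Fr\'echet space with increasing Hilbertian norms $|\cdot|_p$, and let $\cN'=\bigcup_p\cH_{-p}$ be its dual. The symbols $|\cdot|_{\pm p}$ also serve for tensor powers and complexifications. By $\cP(\cN')$ we denote the finite sums of monomials $\la x^{\otimes n},\tilde\varphi^{(n)}\ra$ with $\tilde\varphi^{(n)}\in\cN_\C^{\hat\otimes n}$. Constants $C$ may change from line to line, but do not depend on the degrees $k,n$.

Suppose that the embedding $i_{p',p}:\cH_{p'}\to\cH_p$ is Hilbert--Schmidt, and let $F$ be a symmetric $n$-linear form on $\cN$. Polarization and the kernel theorem \cite[Sect.~2.1]{KSWY98} give
\begin{equation}\label{ker}
|F(\xi,\dots,\xi)|\le B|\xi|_p^n\ \ (\xi\in\cN)\quad\Longrightarrow\quad
|F|_{-p'}\le B\,(e\|i_{p',p}\|_{HS})^n .
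\end{equation}
In the same way a bound in terms of $|\cdot|_{-p'}$ yields a kernel in $\cH_{p,\C}^{\hat\otimes n}$.

\subsection{Entire functions of prescribed growth}\label{entire}

A {\em growth function} is a nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(t)/\log t\to\infty$ as $t\to\infty$. We attach to it the numbers $w_0=1$ and
\[
w_n=\sup_{t\ge0}t^ne^{-\omega(t)},\qquad a_n=w_n^{1/n}=\sup_{t\ge0}te^{-\omega(t)/n},\qquad b_n=\frac{a_n}n\qquad(n\ge1).
\]
The sequence $a_n$ is nondecreasing and tends to infinity. Hence $w_jw_k\le w_{j+k}$ and $b_{n-1}\le2b_n$. Moreover $w_n^2\le w_{n-1}w_{n+1}$.

The space $\Ew(\cN')$ consists of the functions on $\cN'_\C$ which are entire on each $\cH_{-p,\C}$ and for which all the norms
\[
{\rm n}_{p,l}(\varphi)=\sup_{z\in\cH_{-p,\C}}|\varphi(z)|\,e^{-\omega(2^{-l}|z|_{-p})},\qquad p,l\in\N_0,
\]
are finite. We identify such functions with their restrictions to $\cN'$. The choice $\omega(t)=t^\alpha$ gives $\mathcal E^\alpha_{\min}$, with $a_n=(n/e\alpha)^{1/\alpha}$. The space $\Ew$ is invariant under scalings, and also under shifts because $\omega(s+t)\le\omega(2s)+\omega(2t)$. The following description is standard for powers and Young functions \cite{KSWY98,GHOR00}.

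\begin{lemma}\label{taylor}
$\Ew(\cN')$ is the space of all series $\varphi(z)=\sum_n\la z^{\otimes n},\tilde\varphi^{(n)}\ra$ such that
\[
\tn\varphi_{p,q}^2:=\sum_{n=0}^\infty w_n^2\,2^{nq}\,|\tilde\varphi^{(n)}|_p^2<\infty\qquad\mbox{for all }p,q\in\N_0,
\]
and these norms define its topology.
\end{lemma}

\begin{proof}
The inequality $t^n\le w_ne^{\omega(t)}$ shows that such a series converges uniformly on the balls of $\cH_{-p,\C}$ and that ${\rm n}_{p,l}(\varphi)\le\sqrt2\,\tn\varphi_{p,2l+1}$. Conversely, by Cauchy's inequality the $n$-homogeneous part of $\varphi\in\Ew$ is bounded on the unit ball of $\cH_{-p',\C}$ by
\[
{\rm n}_{p',l}(\varphi)\,\inf_{t>0}\,(2^lt)^{-n}e^{\omega(t)}={\rm n}_{p',l}(\varphi)\,2^{-ln}/w_n,\qquad n\ge1.
\]
Thus $w_n|\tilde\varphi^{(n)}|_p\le{\rm n}_{p',l}(\varphi)(2^{-l}e\|i_{p',p}\|_{HS})^n$, and it remains to take $l$ large.
\end{proof}

We record two consequences. Call $V\subset\cN'$ {\em total} if no $\xi\in\cN\setminus\{0\}$ annihilates it. {\em A function in $\Ew$ which vanishes on a total linear subspace $V$ is zero.} Indeed, polarization gives $\la v_1\otimes\dots\otimes v_n,\tilde\varphi^{(n)}\ra=0$ for $v_j\in V$. In each variable this expression is the pairing with an element of $\cN_\C$, so the $v_j$ can be replaced one at a time by arbitrary elements of $\cN'$.

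Secondly, let $\cA^\omega$ be the set of formal power series
\[
F(\theta)=\sum_{n=0}^\infty\frac1{n!}\la F_n,\theta^{\otimes n}\ra\qquad\mbox{with}\quad|F_n|_{-p}\le C^{n+1}w_n\quad\mbox{for some }p,C.
\]
This is an algebra, since $w_jw_k\le w_{j+k}$. For $\omega(t)=t$ it is ${\rm Hol}_0(\cN_\C)$. By Lemma \ref{taylor} the continuous functionals on $\Ew(\cN')$ are exactly the maps $\Phi(\varphi)=\sum_n\la F_n,\tilde\varphi^{(n)}\ra$ with $F\in\cA^\omega$. Degree by degree we have $F(\theta)=\Phi(e^{\la\cdot,\theta\ra})$, so we call $F$ the Laplace transform of $\Phi$.

\section{Appell polynomials in one variable}

All estimates of this section have absolute constants. This will allow us to use them in every direction of $\cN$ at once.

\subsection{Formal power series}

Let $L$ be a formal series with complex coefficients and $L(0)=1$. Write
\[
L(s)=\sum_kM_k\frac{s^k}{k!},\quad\frac1{L(s)}=\sum_kN_k\frac{s^k}{k!},\quad
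\log L(s)=\sum_{k\ge1}\kappa_k\frac{s^k}{k!},\quad\frac{e^{xs}}{L(s)}=\sum_kP_k(x)\frac{s^k}{k!}.
\]
Then $P_k(0)=N_k$ and $P_k(x+y)=\sum_j\binom kjP_j(x)y^{k-j}$. For $n\ge1$ we measure the first $n$ coefficients in two ways:
\[
\mm_n=\max_{1\le k\le n}\max(|M_k|,|N_k|)^{1/k},\qquad
\kk_n=n\max_{1\le k\le n}\Big(\frac{|\kappa_k|}{n\,k!}\Big)^{1/k}.
\]

\begin{lemma}\label{cum}
For every $n\ge1$ we have $\mm_n\le2e\,\kk_n$ and $\kk_n\le8e\,\mm_n$.
\end{lemma}

\begin{proof}
The two quantities vanish together, and both are multiplied by $c>0$ when $s$ is replaced by $cs$. Suppose first that $\kk_n=1$. Up to degree $n$, the coefficients of $L$ and $1/L$ are majorized by those of
\[
\exp\Big(n\sum_{j\ge1}(s/n)^j\Big)=\exp\frac s{1-s/n}.
\]
At $s=k/2$, $k\le n$, this function is at most $e^k$. Hence $|M_k|,|N_k|\le k!\,e^k(2/k)^k\le(2e)^k$.

Now suppose that $\mm_n\le1$. Let $f,g$ be the Taylor polynomials of degree $n$ of $L$ and $1/L$, and put $R=n/(8e)$. Both are bounded by $e^{|s|}$. The polynomial $fg-1$ contains only powers $s^k$ with $k>n$, with coefficients bounded by $2^k/k!\le(2e/k)^k$. Therefore $|fg-1|\le\sum_{k>n}4^{-k}\le\frac1{12}$ for $|s|\le R$, and so
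\begin{equation}\label{low}
|f(s)|\ge\tfrac{11}{12}\,e^{-|s|},\qquad|s|\le n/(8e).
\end{equation}
On this disc $\log f$ is holomorphic, vanishes at $0$, and has real part at most $R$. By Carath\'eodory's inequality its $k$-th Taylor coefficient is at most $2R\cdot R^{-k}$ in modulus. For $k\le n$ that coefficient is $\kappa_k/k!$. Since $2R\le n$ we get $\kk_n\le n/R=8e$.
\end{proof}

A single $P_j$ may vanish far from the origin. The next lemma shows that $P_0,\dots,P_n$ cannot all be small there. Its proof is in the spirit of Tur\'an's power sum method.

\begin{lemma}\label{turan}
Let $a>0$, $n\ge1$, and $|N_k|\le a^k$ for $k\le n$. Then
\[
|x|^n\le2\cdot32^n\max_{0\le j\le n}a^{n-j}|P_j(x)|,\qquad x\in\C.
\]
\end{lemma}

\begin{proof}
We may take $a=1$ and, as $P_0=1$, also $|x|>8$. Let $m$ be the largest integer with $|x|^m\le8^n$. Then $m\ge0$ and $d:=n-m\ge1$. Consider the polynomial of degree $n$
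\[
Q(u)=(1+u)^d\sum_{i=0}^m\binom{d+i-1}i(-u)^i .
\]
The sum is a Taylor polynomial of $(1+u)^{-d}$, so $Q(u)=1+O(u^{m+1})$. We have $\sum_{i\le m}\binom{d+i-1}i=\binom nm\le2^n$. It follows that the absolute values of the coefficients of $Q$ add up to at most $4^n$, whether we expand in powers of $u$ or in powers of $1+u$. In the second expansion only the exponents $d,\dots,n$ occur.

Define a linear functional by $T(u^k)=N_kx^{-k}$. Then $T((1+u)^j)=P_j(x)x^{-j}$. The first expansion gives $|TQ-1|\le4^n|x|^{-m-1}\le\frac12$. The second gives $|TQ|\le4^n|x|^{-d}\max_j|P_j(x)|$. Thus $|x|^d\le2\cdot4^n\max_j|P_j(x)|$, and we multiply by $|x|^m\le8^n$.
\end{proof}

\subsection{Random variables}

Now let $M_k=\E X^k$, where $X$ is a real random variable with moments of all orders. Note that $\|X\|_n\le\mm_n$ if $n$ is even.

\begin{proposition}\label{wick}
Let $n\ge1$, $1\le r<\infty$, and let $W$ be the largest of the numbers $|\E X|$ and $\|P_k(X)\|_r^{1/k}$, $1\le k\le n$. Then
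\[
\tfrac12\,W\le\max(\mm_n,\|X\|_{rn})\le400\,W .
\]
\end{proposition}

\begin{proof}
From $P_k(X)=\sum_j\binom kjN_jX^{k-j}$ we get $\|P_k(X)\|_r\le(\mm_n+\|X\|_{rn})^k$, which proves the first inequality.

For the second we may assume $W>0$. Since $\E\sum_{k=1}^n|P_k(X)|(2W)^{-k}<1$, there is $x_0\in\R$ with $|P_k(x_0)|\le(2W)^k$ for all $k\le n$. As $P_1(x)=x-\E X$, we have $|x_0|\le3W$. The addition formula with $x=x_0$, $y=-x_0$ now gives $|N_k|\le(5W)^k$ for $k\le n$. By Lemma \ref{turan},
\[
\|X\|_{rn}^n\le2\cdot32^n\sum_{j=0}^n(5W)^{n-j}W^j\le\tfrac52(160\,W)^n\le(400\,W)^n .
\]
Finally $|M_k|^{1/k}\le\|X\|_{rn}$ for $k\le n$.
\end{proof}

\head{Remark} For centered $X$ and even $n$ we conclude that $\max_{k\le n}\|P_k(X)\|_1^{1/k}$ and $\kk_n$ agree up to absolute factors. So the size of the Appell polynomials of any random variable can be read off from its cumulants.

\begin{lemma}\label{trunc}
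Let $n\ge2$ be even, $a>0$, $a\ge\mm_n$, and $Y=X\,1_{\{|X|\le2a\}}$. Then $\E e^{sY}\ne0$ for all complex $s$ with $|s|\le n/(8ea)$.
\end{lemma}

\begin{proof}
Take $a=1$, so that $\E|X|^n\le1$. Then $|\E Y^k-M_k|\le2^{k-n}$ for $k\le n$, and $|\E Y^k|\le2^{k-n}$ for $k>n$. With $f$ as in (\ref{low}) this gives $|\E e^{sY}-f(s)|\le2^{-n}e^{2|s|}$. On our disc this is less than $|f(s)|$, because $2^{-n}e^{3n/(8e)}<(0.6)^n<\frac{11}{12}$.
\end{proof}

\section{Test functions associated to a measure}

Let $\cM(\cN')$ be the set of probability measures $\mu$ on the cylinder $\sigma$-algebra of $\cN'$ such that each $X_\xi=\la\cdot,\xi\ra$, $\xi\in\cN$, has moments of all orders. By the closed graph theorem $\xi\mapsto X_\xi$ is continuous from $\cN$ to $L^s(\mu)$ for $1\le s<\infty$. If $e_j\in\cN$ form an orthonormal basis of $\cH_{p'}$, then $|x|_{-p'}^2=\sum_j\la x,e_j\ra^2$, and the triangle inequality in $L^{s/2}(\mu)$ gives
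\begin{equation}\label{mink}
\big\|\,|x|_{-p'}\big\|_s\le\|i_{p',p}\|_{HS}\sup_{|\xi|_p\le1}\|X_\xi\|_s,\qquad s\ge2.
\end{equation}
In particular $\mu$ is carried by one of the spaces $\cH_{-p}$.

The moment kernels $M_n^\mu$ exist. They determine the cumulants and the Appell polynomials through the formal identities
\[
l_\mu(\theta)=\sum_n\frac{\la M^\mu_n,\theta^{\otimes n}\ra}{n!},\quad
\log l_\mu(\theta)=\sum_{n\ge1}\frac{\la\kappa^\mu_n,\theta^{\otimes n}\ra}{n!},\quad
\frac{e^{\la x,\theta\ra}}{l_\mu(\theta)}=\sum_n\frac{\la P^\mu_n(x),\theta^{\otimes n}\ra}{n!}.
\]
Setting $\theta=s\xi$ we recover the objects of the previous section for $X=X_\xi$. Every polynomial has unique expansions $\varphi=\sum_n\la x^{\otimes n},\tilde\varphi^{(n)}\ra=\sum_n\la P_n^\mu,\varphi^{(n)}\ra$. As in \cite[Sect.~5]{KSWY98}, comparison of coefficients gives
\begin{equation}\label{reorder}
\tilde\varphi^{(k)}=\sum_{n\ge k}\binom nk\big(P^\mu_{n-k}(0),\varphi^{(n)}\big),\qquad
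\varphi^{(k)}=\sum_{n\ge k}\binom nk\big(M^\mu_{n-k},\tilde\varphi^{(n)}\big),
\end{equation}
where the brackets denote contraction in $n-k$ variables.

\begin{definition}
The space $(\cN)^\omega_\mu$ is the completion of $\cP(\cN')$ with respect to the norms
\[
\|\varphi\|^2_{p,q,\mu}=\sum_nw_n^2\,2^{nq}\,|\varphi^{(n)}|_p^2,\qquad p,q\in\N_0 .
\]
We call $\mu$ {\em $\omega$-admissible} if this system of norms is equivalent on $\cP(\cN')$ to the system $\tn\cdot_{p,q}$, that is, if $(\cN)^\omega_\mu=\Ew(\cN')$ as topological spaces.
\end{definition}

For $\omega(t)=t$ this is the space $(\cN)^1_\mu$ in (\ref{old}). If a continuous functional $\Phi$ on $\Ew(\cN')$ has Laplace transform $F$, its $S_\mu$-transform is the formal series $F/l_\mu$. Put
\[
v_k=k!\,\inf_{n\ge k}n\,b_n^k,\qquad k\ge1 .
\]

\begin{theorem}\label{main}
Let $\omega$ be a growth function and $\mu\in\cM(\cN')$. The following are equivalent.
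\begin{enumerate}
\item[1)] $\mu$ is $\omega$-admissible.
\item[2)] There are $p,C$ such that $|\la\kappa_k^\mu,\xi^{\otimes k}\ra|\le C^kv_k|\xi|_p^k$ for all $k\ge1$ and $\xi\in\cN$.
\item[3)] Both $l_\mu$ and $1/l_\mu$ belong to $\cA^\omega$.
\item[4)] $S_\mu$ is a bijection from the dual of $\Ew(\cN')$ onto $\cA^\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 4) says that division by $l_\mu$ is a bijection of the unital algebra $\cA^\omega$. This is equivalent to 3).

2)$\Leftrightarrow$3). By (\ref{ker}) and the monotonicity of $a_n$, statement 3) holds if and only if, for some $p$ and $C$,
\begin{equation}\label{mbound}
\mm_n(X_\xi)\le Ca_n|\xi|_p,\qquad n\ge1,\ \xi\in\cN .
\end{equation}
By Lemma \ref{cum} we may replace $\mm_n$ by $\kk_n$ here. The resulting condition reads $|\la\kappa^\mu_k,\xi^{\otimes k}\ra|\le k!\,n\,(Cb_n|\xi|_p)^k$ for all $k\le n$, which is 2).

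1)$\Rightarrow$3). The zeroth Appell coefficient of $X_\xi^n$ is $\la M_n^\mu,\xi^{\otimes n}\ra$. The zeroth Taylor coefficient of $\la P^\mu_n,\xi^{\otimes n}\ra$ is $\la P^\mu_n(0),\xi^{\otimes n}\ra$. By the equivalence of norms, both are bounded by $C2^{nq/2}w_n|\xi|_p^n$ for suitable $p,q,C$. Now use (\ref{ker}).

3)$\Rightarrow$1). For all large $p$ and some $C\ge1$ we have $|M_j^\mu|_{-p},|P^\mu_j(0)|_{-p}\le C^jw_j$. Given $q$, choose $q'$ with $2^{q'/2}\ge4C2^{q/2}$. From (\ref{reorder}) and $w_kw_{n-k}\le w_n$ we obtain
\[
w_k2^{kq/2}|\tilde\varphi^{(k)}|_p\le\sum_{n\ge k}(2C2^{q/2})^nw_n|\varphi^{(n)}|_p\le2^{1-k}\|\varphi\|_{p,q',\mu}.
\]
Hence $\tn\varphi_{p,q}\le4\|\varphi\|_{p,q',\mu}$. The second formula in (\ref{reorder}) gives $\|\varphi\|_{p,q,\mu}\le4\tn\varphi_{p,q'}$ in the same way.
\end{proof}

\head{Note} By 4), the formula $S_\mu(\Phi\diamond\Psi)=S_\mu\Phi\cdot S_\mu\Psi$ defines a Wick product on the dual of $\Ew(\cN')$ for every admissible measure. Positivity of $\mu$ was not used in the proof, so the theorem remains true if $l_\mu$ is replaced by any formal series with constant term $1$.

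\medskip
One might hope that $(\cN)^\omega_\mu$ is still a useful space of test functions when it differs from $\Ew$. The next theorem rules this out. For $1\le r<\infty$ consider the integrability condition
\[
(I_r)\qquad\qquad\|X_\xi\|_{rn}\le Ca_n|\xi|_p\quad\mbox{for some $p,C$ and all }n\ge1,\ \xi\in\cN .
\]
It holds if and only if $\Ew(\cN')$ is mapped continuously into $L^r(\mu)$. Necessity is seen by testing on $X_\xi^n$. Conversely, $(I_r)$ and (\ref{mink}) give $\|\,|x|^n_{-p'}\|_r\le C^nw_n$ for $n\ge2$, and then also for $n=1$ with a larger $C$. Hence $\|\varphi\|_r\le\sum_nC^nw_n|\tilde\varphi^{(n)}|_{p'}\le2\tn\varphi_{p',q}$ for large $q$.

\begin{theorem}\label{Lr}
Let $\mu\in\cM(\cN')$ and $1\le r<\infty$. The natural map $\cP(\cN')\to L^r(\mu)$ extends continuously to $(\cN)^\omega_\mu$ if and only if $\mu$ is $\omega$-admissible and satisfies $(I_r)$. If $\sup_na_{2n}/a_n<\infty$, then $(I_r)$ is a consequence of admissibility.
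\end{theorem}

\begin{proof}
Sufficiency follows from what we have just seen. If the map is continuous, then $\|\la P_k^\mu,\xi^{\otimes k}\ra\|_r\le C2^{kq/2}w_k|\xi|_p^k$ for some $p,q,C$. After enlarging $p$ we also have $|\E X_\xi|\le C|\xi|_p$. So the number $W$ of Proposition \ref{wick} is at most $Ca_n|\xi|_p$, and that proposition yields both (\ref{mbound}) and $(I_r)$.

For the last assertion choose $j\ge1$ with $2^j\ge r$. Then $\|X_\xi\|_{rn}\le\mm_{2^jn}(X_\xi)\le Ca_{2^jn}|\xi|_p$ by (\ref{mbound}).
\end{proof}

\section{Classification of admissible measures}

\subsection{The Gaussian threshold}

By Marcinkiewicz's theorem, a law whose cumulant series is a polynomial is Gaussian. Ostrovskii extended this to entire functions of minimal exponential type, see \cite{LO77}. For irregular $\omega$ we control only finitely many cumulants at each scale, so we need a quantitative form. Such results were obtained in \cite{MS19,EF21,DGTT21}. We use the following one, which is the case of unit variance of the theorem in \cite[Sect.~2]{DGTT21}.

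\begin{quote}\it
There is an absolute constant $A_0$ with the following property. Let $Z$ be a real random variable of variance $1$ and $R>0$. Suppose that $\E e^{R|Z|}<\infty$ and $\E e^{sZ}\ne0$ for all complex $|s|\le R$. Then the Kolmogorov distance between $Z-\E Z$ and the standard normal law is at most
\begin{equation}\label{marc}
A_0\,R^{-1}\Big(1+\log^+\log\max_{|s|=R}|\E e^{sZ}|\Big).
\end{equation}
\end{quote}

Below, Gaussian measures may have any mean and may be degenerate.

\begin{theorem}\label{gauss}
Let $\omega$ be a growth function.
\begin{enumerate}
\item[1)] If $\inf_na_n/\sqrt n=0$, the $\omega$-admissible measures are exactly the point masses.
\item[2)] If $\inf_na_n/\sqrt n>0$ and $\inf_nb_n\log(n+1)=0$, they are exactly the Gaussian measures.
\item[3)] If $\inf_nb_n\log(n+1)>0$, every $\mu$ with $|\la\kappa^\mu_k,\xi^{\otimes k}\ra|\le C^k|\xi|_p^k$ for all $k$ and $\xi$ is $\omega$-admissible. In particular there are non-Gaussian admissible measures.
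\end{enumerate}
\end{theorem}

\begin{proof}
We have $v_1=a_1>0$ and $v_2=2\inf_{n\ge2}a_n^2/n$. By Theorem \ref{main} this proves 1), and also the admissibility of Gaussian measures in 2).

Let $\mu$ be admissible in case 2), and let $X=X_\xi$ have variance $1$. We must show that $X$ is normal. Since $b_{n-1}\le2b_n$, there is a sequence of even $n\to\infty$ along which $b_n\log n\to0$. By (\ref{mbound}) we have $\mm_n(X)\le Ca_n$. Put $Y_n=X1_{\{|X|\le2Ca_n\}}$. As $a_n\to\infty$, we have $Y_n\to X$ in $L^2$, so the standard deviations $\sigma_n$ of $Y_n$ tend to $1$. By Lemma \ref{trunc} we may apply (\ref{marc}) to
\[
Z=Y_n/\sigma_n,\qquad R=\sigma_n/(8eCb_n).
\]
Here $R|Z|\le n$, so (\ref{marc}) is at most $8eCA_0\,b_n(1+\log n)/\sigma_n$. This tends to zero, hence $X$ is normal.

In case 3) let $b_n\ge c/\log(n+1)$. The exponential series gives
\begin{equation}\label{logk}
\log^k(n+1)\le(n+1)\,k!\le2n\,k!\,,
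\end{equation}
so $v_k\ge c^k/2$, and Theorem \ref{main} applies. An example is the law of $Ny$, where $y\in\cN'\setminus\{0\}$ and $N$ is a Poisson variable of mean $1$. Its cumulants are $y^{\otimes k}$.
\end{proof}

\head{Example 1} Poisson white noise $\mu_P$ on $\cS'(\R)$ has the cumulants $\int\xi(t)^k\,dt$. These are bounded by $\|\xi\|_{L^1}\|\xi\|_\infty^{k-1}$. Thus $\mu_P$ is $\omega$-admissible exactly in case 3).

\subsection{When integrability suffices}

In \cite{KSWY98} the only condition needed for (\ref{old}) is integrability. We now determine all growth functions with this feature. The condition which appears is familiar from the problem of division in Denjoy--Carleman classes \cite{Ru62}. Here its necessity has to be shown with probability measures.

\begin{theorem}\label{univ}
The following are equivalent.
\begin{enumerate}
\item[1)] Every $\mu\in\cM(\cN')$ which satisfies $(I_1)$ is $\omega$-admissible.
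\item[2)] The sequence $b_n$ is almost increasing: there is $D$ with $b_k\le Db_n$ for all $k\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
2)$\Rightarrow$1). Let $p,C$ be as in $(I_1)$ and $|\xi|_p\le1$. Fix $k$ and put $B=eCDb_k$. For $j\le k$ the moments of $X_\xi$ satisfy $|M_j|/j!\le B^j$. So $f(s)=\sum_{j\le k}M_js^j/j!$ satisfies $|f-1|\le\frac12$, and hence $|\log f|\le1$, for $|s|\le1/(3B)$. Cauchy's inequality gives
\[
|\kappa_k|\le k!\,(3B)^k\le k!\,(3eCD^2)^kb_n^k\qquad\mbox{for all }n\ge k,
\]
and Theorem \ref{main} applies.

1)$\Rightarrow$2). By considering measures carried by a line we may assume $\cN=\R$. Let $\mathcal K$ be the set of probability measures for which the norm $\|\mu\|=\int e^{\omega(|x|)}\,d|\mu|(x)$ is finite. It is a complete metric space, its elements satisfy $(I_1)$, and each cumulant is continuous on it. By 1) it is the union of the closed sets
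\[
\mathcal K_C=\{\mu\in\mathcal K\mid\kk_n(\mu)\le Ca_n\mbox{ for all }n\},\qquad C=1,2,\dots
\]
By Baire's theorem some $\mathcal K_C$ has an interior point $\mu_0$. Measures of compact support are dense in $\mathcal K$, so we may assume that $\mu_0$ is one of them. Put
\[
\nu_t=(1-\varepsilon)\delta_0+\varepsilon\delta_{t/2},\qquad\varepsilon=e^{-2\omega(t)} .
\]
For large $t$ we have $\|\mu_0*\nu_t-\mu_0\|\le2\varepsilon e^{\omega(t)}\to0$. So there is $t_0$ with $\omega(t_0)\ge1$ such that $\mu_0*\nu_t\in\mathcal K_C$ for $t\ge t_0$. Cumulants add under convolution, hence $\nu_t\in\mathcal K_{2C}$. By Lemma \ref{cum}, $\mm_n(\nu_t)\le4eCa_n$.

Let $t\ge t_0$ and let $n\ge\omega(t)$ be even. Then $t\le ea_n$, so the truncation in Lemma \ref{trunc} with $a=4eCa_n$ has no effect. Thus the Laplace transform of $\nu_t$ has no zero with $|s|\le1/(32e^2Cb_n)$. But it vanishes at $s=\frac2t(\log(\varepsilon^{-1}-1)+i\pi)$, where $|s|\le11\,\omega(t)/t$. We conclude that, with $C'=352e^2C$,
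\[
t\le C'b_n\,\omega(t)\qquad\mbox{for $t\ge t_0$ and even }n\ge\omega(t).
\]
Now let $n\ge\omega(t_0)$ be even and $k\le n$. Then
\[
t^ke^{-\omega(t)}\le
\begin{cases}
t_0^k\le(C'\omega(t_0)\,b_n)^k&\mbox{if }t\le t_0,\\[1mm]
(C'b_n)^k\omega(t)^ke^{-\omega(t)}\le(C'kb_n)^k&\mbox{if }t\ge t_0,\ \omega(t)\le n,\\[1mm]
w_n^{k/n}e^{-\omega(t)(1-k/n)}\le a_n^ke^{k-n}\le(kb_n)^k&\mbox{if }\omega(t)>n.
\end{cases}
\]
In the last line we used $(n/k)^k\le e^{n-k}$. The supremum over $t$ gives $b_k\le C'\omega(t_0)b_n$. Odd $n$ are covered by $b_{n-1}\le2b_n$, and the finitely many small $n$ only affect the constant.
\end{proof}

For $\beta>-1$ let $(\cN)^\beta_\mu$ be the space defined by the usual norms $\sum_n(n!)^{1+\beta}2^{nq}|\varphi^{(n)}|_p^2$.

\begin{corollary}\label{power}
Let $\mu\in\cM(\cN')$ and $\beta>-1$. The identity $(\cN)^\beta_\mu=\mathcal E^{2/(1+\beta)}_{\min}(\cN')$ holds if and only if $(\cN)_\mu^\beta$ is mapped continuously into $L^2(\mu)$. Both happen exactly in the following cases:
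\begin{itemize}
\item $\beta\ge1$ and $\int\exp\big(\varepsilon|x|_{-p}^{2/(1+\beta)}\big)\,d\mu(x)<\infty$ for some $p$ and $\varepsilon>0$;
\item $0\le\beta<1$ and $\mu$ is Gaussian;
\item $\beta<0$ and $\mu$ is a point mass.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\omega(t)=t^{2/(1+\beta)}$, so that $a_n$ is a multiple of $n^{(1+\beta)/2}$. By (\ref{mink}) and the exponential series, $(I_1)$ is equivalent to the finiteness of the integral. Now apply Theorems \ref{Lr}, \ref{gauss} and \ref{univ}.
\end{proof}

\head{Example 2} The power scale misses the range between the two thresholds. Let $\omega(t)=t\log^\gamma(e+t)$ with $\gamma>0$. Since $\omega(t)/t$ increases, $a_n$ lies between $\omega^{-1}(n)/e$ and $\omega^{-1}(n)$. So $b_n$ is comparable to $\log^{-\gamma}(n+1)$. For $\gamma>1$ only Gaussian measures are admissible. For $\gamma\le1$ the number $v_k$ equals $(k!)^{1-\gamma}$ up to a factor $C^{\pm k}$: use (\ref{logk}) for the lower bound and $n=3^k$ for the upper one. In this range $\mu$ is therefore admissible if and only if $\log l_\mu$ is an entire function on $\cN_\C$ of growth $1/\gamma$ and finite type.

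\section{Sheffer systems}

Let $\rho$ be a formal series on $\cN_\C$ with continuous kernels and $\rho(0)=1$. Let $A(\theta)=\sum_{k\ge1}A_k\theta^{\otimes k}$ be a formal series with continuous linear maps $A_k:\cN_\C^{\hat\otimes k}\to\cN_\C$ and $A_1={\rm id}$. Denote its compositional inverse by $B(\theta)=\sum_kB_k\theta^{\otimes k}$. The {\em Sheffer operator} of \cite{FKLOS19} is the bijection $\mathfrak S$ of $\cP(\cN')$ determined degree by degree by
\[
\mathfrak S\,e^{\la\cdot,\theta\ra}=e^{\la\cdot,A(\theta)\ra}\big/\rho(A(\theta)).
\]
For $\rho=l_\mu$ it produces the generalized Appell systems of \cite{KSS97}.

The quotients $w_i/w_{i-1}$ are nondecreasing. We may therefore define $a_n(t)$, $t\ge0$, by
\[
a_n(t)^n=\prod_{i=1}^n\max\Big(t,\frac{w_i}{w_{i-1}}\Big)=w_n\max_{0\le j\le n}\frac{t^j}{w_j}.
\]
The first expression shows that $a_n(t)$ is nondecreasing in $n$, that $a_n(t)\ge\max(a_n,t)$, and that $a_n(ct)\le ca_n(t)$ for $c\ge1$. The second shows that $a_n(t)^n\le w_ne^{\omega(t)}$. Put
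\[
u_k=\inf_{n\ge k,\ t>0}\ \frac nt\Big(\frac{a_n(t)}n\Big)^k .
\]

\begin{theorem}\label{sheffer}
Let $\omega$ be a growth function. The operator $\mathfrak S$ extends to a linear homeomorphism of $\Ew(\cN')$ onto itself if and only if both of the following hold.
\begin{enumerate}
\item[1)] The kernels $\kappa_k$ of $\log\rho(\theta)=\sum_k\la\kappa_k,\theta^{\otimes k}\ra/k!$ satisfy condition 2) of Theorem \ref{main}.
\item[2)] For each $p$ there are $p',C$ such that
\[
|A_k\theta^{\otimes k}|_p,\ |B_k\theta^{\otimes k}|_p\le C^ku_k|\theta|_{p'}^k,\qquad k\ge1,\ \theta\in\cN_\C .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We factor $\mathfrak S=\mathfrak A\mathfrak U$, where $\mathfrak A$ belongs to the pair $(\rho,{\rm id})$ and $\mathfrak U$ to the pair $(1,A)$. By the note after Theorem \ref{main}, $\mathfrak A$ is a homeomorphism if and only if 1) holds.

Suppose that $\mathfrak S$ is a homeomorphism. On Laplace transforms the transposes of $\mathfrak S$ and $\mathfrak S^{-1}$ act by
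\[
F\mapsto(F/\rho)\circ A,\qquad H\mapsto\rho\cdot(H\circ B),
\]
so both maps preserve $\cA^\omega$. The first shows that $H=1/(\rho\circ A)$ lies in $\cA^\omega$. The second, applied to $1$ and to $H^2$, shows that $\rho$ and $1/\rho$ lie in $\cA^\omega$. Hence 1) is necessary.

Since $\mathfrak U^{-1}$ belongs to the pair $(1,B)$, it remains to prove that $\mathfrak U$ is continuous if and only if $A$ satisfies the bounds in 2). Consider the series
\[
L_{z,\theta}(s)=\exp\la z,A(s\theta)\ra=\sum_n\la U_n(z),\theta^{\otimes n}\ra\frac{s^n}{n!}.
\]
Its reciprocal is $L_{-z,\theta}$ and its cumulants are $k!\la z,A_k\theta^{\otimes k}\ra$. Taking the supremum over $|z|_{-p}=t$, we see that the bound for $A$ is equivalent to $\kk_n(L_{z,\theta})\le Ca_n(|z|_{-p})|\theta|_{p'}$ for all $n,z,\theta$. By Lemma \ref{cum} and the monotonicity of $a_n(t)$ in $n$, this is equivalent, with another $C$, to
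\begin{equation}\label{umbral}
|\la U_n(z),\theta^{\otimes n}\ra|\le\big(Ca_n(|z|_{-p})\,|\theta|_{p'}\big)^n,\qquad n\ge1,\ z\in\cH_{-p,\C},\ \theta\in\cN_\C .
\end{equation}

Assume that $\mathfrak U$ is continuous. Then the polynomial $\psi=\la U_n,\theta^{\otimes n}\ra=\mathfrak U\la\cdot,\theta\ra^n$ satisfies $\tn\psi_{p,0}\le C2^{nq/2}w_n|\theta|^n_{p'}$ for suitable $p',q$. It has degree at most $n$, so $|\psi(z)|\le(n+1)\tn\psi_{p,0}\max_{j\le n}|z|_{-p}^j/w_j$. This gives (\ref{umbral}).

Conversely, (\ref{umbral}) and (\ref{ker}) give, for some $p''$ and all $l$,
\[
|U_n(z)|_{-p''}\le(C2^l)^n\,w_n\,e^{\omega(2^{-l}|z|_{-p})}.
\]
Hence ${\rm n}_{p,l}(\mathfrak U\varphi)\le\sum_n(C2^l)^nw_n|\tilde\varphi^{(n)}|_{p''}\le2\tn\varphi_{p'',q}$ for large $q$.
\end{proof}

\begin{corollary}
Let $\alpha>1$. Then $\mathfrak S$ is a homeomorphism of $\mathcal E^\alpha_{\min}(\cN')$ if and only if $A={\rm id}$ and $\log\rho$ is a polynomial of degree at most $\alpha/(\alpha-1)$. For $0<\alpha\le1$ it is a homeomorphism if and only if the conditions of Theorem \ref{sheffer} hold with $(k!)^{1/\alpha-1}$ in place of both $v_k/k!$ and $u_k$.
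\end{corollary}

\begin{proof}
Here $b_n$ is a multiple of $n^{1/\alpha-1}$. From $(n/j)^j\le e^n$ we get $a_n(a_n)\le e^{1/\alpha}a_n$. Together with $a_n(t)\ge\max(a_n,t)$ this shows
\[
\inf_{n\ge k}b_n^{k-1}\le u_k\le e^{k/\alpha}\inf_{n\ge k}b_n^{k-1}.
\]
If $\alpha>1$, then $u_k=0$ for $k\ge2$, and $v_k>0$ exactly when $k\le\alpha/(\alpha-1)$. If $\alpha\le1$, the infimum above and the one defining $v_k$ are attained at $n=k$.
\end{proof}

\head{Remark} For $\alpha=1$, condition 2) is the quasi-holomorphy of $A$ and $B$ assumed in \cite[Theorem 3.3]{FKLOS19}. So, for Fr\'echet $\cN$, the hypotheses of that theorem are necessary if $\alpha=1$, but not if $\alpha<1$. The remark following it asks whether quasi-holomorphy of $A$ implies that of $B$. It does not. Let $\cN$ be the sequence space with $|\theta|_p^2=\sum_{j\ge1}j^{2p}|\theta_j|^2$, let $(D\theta)_j=(j-1)\theta_j$, and take $A(\theta)=\theta-\theta_1D\theta$. Then $B_{k+1}\theta^{\otimes(k+1)}=\theta_1^kD^k\theta$. If $k>p'$, its norm $|\cdot|_0$ is unbounded on the vectors $\theta=e_1+j^{-p'}e_j$, $j\ge2$, although $|\theta|_{p'}=\sqrt2$.

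\section{The embedding into $L^2(\mu)$}

To obtain a nuclear triple one also needs the map of Theorem \ref{Lr} to be injective. Its kernel is
\[
J=\{\varphi\in\Ew(\cN')\mid\varphi=0\ \ \mu\mbox{-a.e.}\}.
\]
It was shown in \cite{KK99} that the non-degeneracy assumed in \cite{KSWY98} does not guarantee $J=\{0\}$. A common remedy is to require full support, see \cite{GJRS15}, but this excludes Poisson noise. For Poisson noise and $\omega(t)=t$ one can use Charlier polynomials instead \cite{Ly06}. We do not have a criterion for injectivity that covers all measures. We treat infinitely divisible ones.

By a {\em L\'evy white noise} we mean a measure on $\cS'(\R)$ with characteristic functional $\exp\int\psi(\xi(t))\,dt$, where $\psi$ is the L\'evy--Khinchin exponent of an infinitely divisible law on $\R$.

\begin{theorem}\label{inj}
Let $\mu\in\cM(\cN')$ be infinitely divisible, and suppose that no $X_\xi$ with $\xi\ne0$ is almost surely constant. Then $J=\{0\}$ in each of the following cases:
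\begin{enumerate}
\item[1)] $\limsup_nb_n>0$;
\item[2)] $\mu$ is an $\omega$-admissible L\'evy white noise.
\end{enumerate}
\end{theorem}

\head{Note} For general $\mu$ the condition in 1) cannot be weakened. If $b_n\to0$, then $\sin\pi z$ belongs to $\Ew(\R)$ and vanishes almost everywhere for the Poisson law on $\R$. White noise behaves differently because of the following lemma.

\begin{lemma}\label{newton}
Suppose that $\inf_nb_n\log(n+1)>0$. Let $\varphi\in\Ew(\cS'(\R))$ vanish on the set $\Gamma$ of all finite sums $\delta_{t_1}+\dots+\delta_{t_N}$, where $N\ge0$ and repetitions are allowed. Then $\varphi(-\delta_t)=0$ for all $t\in\R$.
\end{lemma}

\begin{proof}
We approximate $e^{-\theta(t)}$ by polynomials in the functions $e^{\theta(s)}$. To do so we run Newton's iteration for the reciprocal while moving $s$ from $-\infty$ to $t$.

On $\cS_\C(\R)$ use the continuous norm $\|\theta\|=\pi\sup_s(1+s^2)|\theta'(s)|$, which dominates $\sup_s|\theta(s)|$. Given $m\ge1$, choose $-\infty=s_0<s_1<\dots<s_m=t$ with equal increments of $\arctan s_j$. With $\theta(s_0)=0$, the differences $\Delta_j=\theta(s_j)-\theta(s_{j-1})$ satisfy $|\Delta_j|\le\eta:=\|\theta\|/m$. Define
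\[
f_0=1,\qquad f_j=f_{j-1}\big(2-e^{\theta(s_j)}f_{j-1}\big),\qquad F^{(m)}(\theta)=f_m .
\]
Then $F^{(m)}(\theta)=\sum_\gamma c_\gamma e^{\la\gamma,\theta\ra}$ is a finite sum over $\gamma\in\Gamma$. Its kernels are $F^{(m)}_n=\sum_\gamma c_\gamma\gamma^{\otimes n}$, so
\begin{equation}\label{zero}
\sum_{n=0}^\infty\la F_n^{(m)},\tilde\varphi^{(n)}\ra=\sum_\gamma c_\gamma\varphi(\gamma)=0 .
\end{equation}

The errors $\varepsilon_j=1-e^{\theta(s_j)}f_j$ satisfy $\varepsilon_0=0$ and $\varepsilon_j=\big(1-e^{\Delta_j}(1-\varepsilon_{j-1})\big)^2$. If $\eta\le\frac1{10}$, induction gives $|\varepsilon_j|\le(2\eta e^\eta)^2\le\eta$. Thus
\begin{equation}\label{approx}
|F^{(m)}(\theta)-e^{-\theta(t)}|\le e^{\|\theta\|}\,\|\theta\|/m\qquad\mbox{for }\|\theta\|\le m/10 .
\end{equation}
For arbitrary $\theta$ put $K=e^{\|\theta\|}$. Then $1+K|f_j|\le(1+K|f_{j-1}|)^2$, and hence $|f_m|\le(1+K)^{2^m}\le\exp(2^mK)$. If $\|\theta\|>m/10$, we have $2^m\le K^7$. Together with (\ref{approx}) this proves
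\[
|F^{(m)}(\theta)|\le\exp\big(e^{8\|\theta\|}\big)\qquad\mbox{for all $m$ and }\theta .
\]
For $n\ge1$ and $\|\theta\|\le1$, Cauchy's inequality with radius $\frac18\log(n+1)$ now gives
\[
|\la F^{(m)}_n,\theta^{\otimes n}\ra|\le n!\,e^{n+1}\Big(\frac8{\log(n+1)}\Big)^n\le C^nw_n .
\]
By (\ref{ker}) there is $p$ with $|F_n^{(m)}|_{-p}\le C^nw_n$, uniformly in $m$. In the same way (\ref{approx}) shows that $F_n^{(m)}\to(-\delta_t)^{\otimes n}$ in the norm $|\cdot|_{-p}$ as $m\to\infty$. Since $\sum_nC^nw_n|\tilde\varphi^{(n)}|_p<\infty$, we may pass to the limit in (\ref{zero}), and we obtain $\varphi(-\delta_t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Fix $p$ with $\mu(\cH_{-p})=1$, and let $S$ be the support of $\mu$ in this Hilbert space. By continuity, $J$ consists of the functions which vanish on $S$. Put
\[
G=\{y\in\cN'\mid\varphi(\cdot+y)\in J\mbox{ for all }\varphi\in J\}.
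\]
This is an additive semigroup which contains $0$ and is closed under limits in each $\cH_{-p'}$. It suffices to show that $G$ contains a total linear subspace. Indeed, for $\varphi\in J$ and $x\in S$ the function $\varphi(x+\cdot)$ vanishes on $G$, and so it is then zero by Section \ref{entire}.

If $\mu=\lambda^{*n}$, Fubini's theorem shows that $\lambda$ is carried by a coset $y+\cH_{-p}$. Then $ny\in\cH_{-p}$, so the coset is $\cH_{-p}$ itself. Thus $\mu$ is infinitely divisible on $\cH_{-p}$. By the L\'evy--Khinchin theorem in Hilbert space \cite[Ch.~VI]{Pa67}, it is the convolution of a point mass, a centered Gaussian measure $\mu_0$, and a compensated Poisson measure with L\'evy measure $\nu$. In particular, for each $\eta>0$ the compound Poisson law with intensity $\nu|_{\{|y|_{-p}>\eta\}}$ is a convolution factor of $\mu$.

The support of this factor is a semigroup containing the support of its intensity. The support of $\mu_0$ is a linear space. Since the support of a convolution is the closure of the sum of the supports, we get $S+y\subset S$ for all $y$ in
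\[
\Sigma={\rm supp}\,\mu_0\cup{\rm supp}\,\nu .
\]
Hence $\Sigma\subset G$. If $\xi\in\cN$ annihilates $\Sigma$, then $X_\xi$ is almost surely constant. So $\Sigma$ is total.

\medskip
{\it Case 1).} We show that $G$ is a linear space, by an argument of Carlson type. Let $y\in G$, $x\in S$ and $\varphi\in J$. The entire function $h(s)=\varphi(x+sy)$ vanishes on $\N_0$. Choose $p'$ with $x,y\in\cH_{-p'}$, and put
\[
h_n(s)=\sum_{k<n}\la(x+sy)^{\otimes k},\tilde\varphi^{(k)}\ra .
\]
Let $n$ run through a sequence along which $a_n\ge cn$, with $c>0$. For every $\varepsilon>0$ we have $|\tilde\varphi^{(k)}|_{p'}\le C_\varepsilon(\varepsilon/a_k)^k\le C_\varepsilon(\varepsilon/cn)^k$ when $k\ge n$. For $|s|\le n$ we also have $|x+sy|_{-p'}\le n(|x|_{-p'}+|y|_{-p'})$. Taking $\varepsilon$ small we obtain $|h(s)-h_n(s)|\le C4^{-n}$ for $|s|\le n$. Lagrange interpolation at $0,\dots,n-1$ now gives, for $|s|\le1$,
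\[
|h_n(s)|\le C4^{-n}\sum_{j=0}^{n-1}\frac{n!}{j!\,(n-1-j)!}=C4^{-n}\,n\,2^{n-1}\longrightarrow0 .
\]
Thus $h\equiv0$. This means $\R y\subset G$, as required.

\medskip
{\it Case 2).} Let $\Pi$ be the L\'evy measure of $\psi$. If $\Pi=0$, then $\Sigma$ is a linear space and we are done. Otherwise $\mu$ is not Gaussian, so $\inf_nb_n\log(n+1)>0$ by Theorem \ref{gauss}. We may assume $p$ so large that $t\mapsto\delta_t$ is continuously differentiable in $\cH_{-p}$. Comparison of characteristic functionals shows that $\nu$ is the image of $\Pi(d\sigma)\,dt$ under $(\sigma,t)\mapsto\sigma\delta_t$. Fix $\sigma\ne0$ in the support of $\Pi$. Then $\sigma\delta_t\in\Sigma$ for all $t$, hence $\sigma\Gamma\subset G$.

For $\varphi\in J$ and $x\in S$, Lemma \ref{newton} applies to $z\mapsto\varphi(x+\sigma z)$. It shows that $-\sigma\delta_t\in G$ as well. Therefore, for all $t,h\in\R$, the set $G$ contains
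\[
\lim_{N\to\infty}N\sigma(\delta_{t+h/N}-\delta_t)=h\sigma\,\tfrac d{dt}\delta_t .
\]
So it contains the linear span of these derivatives. That span is total, because a Schwartz function with vanishing derivative is zero.
\end{proof}

Polynomials are dense in $L^2(\mu)$ when $l_\mu$ is analytic at zero, see \cite[Sect.~4]{KSWY98}. Case 1) thus establishes the triple $(\cN)^1\subset L^2(\mu)\subset(\cN)_\mu^{-1}$ for every analytic infinitely divisible measure which is not carried by a closed affine hyperplane. For Poisson noise we obtain a complete answer.

\begin{corollary}\label{poisson}
For Poisson white noise $\mu_P$, the space $(\cS)^\omega_{\mu_P}$ is continuously, injectively and densely embedded in $L^2(\mu_P)$ if and only if
\[
\inf_n\frac{a_n\log(n+1)}n>0 .
\]
In that case it equals $\Ew(\cS'(\R))$. The largest of these spaces belongs to $\omega(t)=t\log(e+t)$.
\end{corollary}

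\begin{proof}
Necessity follows from Theorem \ref{Lr} and Example 1. For $\omega(t)=t\log(e+t)$, the sequence $a_n$ is comparable to $n/\log(n+1)$. The measure is admissible, and $(I_2)$ holds by the last assertion of Theorem \ref{Lr}. Both properties persist for every growth function with $a_n\ge cn/\log(n+1)$. So the map into $L^2(\mu_P)$ is continuous. It is injective by Theorem \ref{inj}, and its range is dense because it contains the polynomials. The last assertion follows from Lemma \ref{taylor}.
\end{proof}

\end{document}
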